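\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Or}{\mathrm O}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
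\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An Erd\H{o}s--Kac theorem for Tate--Shafarevich groups]{An Erd\H{o}s--Kac theorem for Tate--Shafarevich groups of elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ range over the elliptic curves of a fixed height $d\ge 2$ over $\F_q(t)$, with $q$ odd and large. We show that in analytic rank $0$ the number of primes dividing $\#\Sha(E)$ is asymptotically normal with mean and variance $\log\log q$, with an error term of optimal order. In analytic rank $1$ this number has bounded exponential moments, and the normal law holds for the regulator instead. We also determine the law after any extension of the constant field, and compare $\Sha(E)$ with Delaunay's heuristic at a growing set of primes simultaneously.
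\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prime factors of Tate--Shafarevich groups}
The Tate--Shafarevich group of a typical elliptic curve of rank $0$ is expected to be large, and one can ask how its order factors. Delaunay's heuristic \cite{Del}, which is recovered from a linear algebra model in \cite{BKLPR}, predicts that a prime $\ell$ divides $\#\Sha(E)$ with probability about $1/\ell$, independently for different $\ell$. A random integer $n\le x$ has the same property. The theorem of Erd\H{o}s and Kac \cite{EK} says that its number $\omega(n)$ of distinct prime factors is asymptotically normal with mean and variance $\log\log x$. One therefore expects a normal law for $\omega(\#\Sha(E))$. This would be the arithmetic counterpart of the normal law for $\log\#\Sha(E)$ conjectured by Radziwi\l\l{} and Soundararajan \cite{RS}.

The known cases of the heuristic concern a fixed finite set of primes. Over number fields they include the average size of $\Sel_n$ for $n\le5$ (see \cite{BSW}) and the $2$-primary distribution in quadratic twist families \cite{Smi}. Over $\F_q(t)$, Landesman \cite{Lan} found the average size of $\Sel_n$ in the large $q$ limit for every fixed $n$, and Feng, Landesman and Rains \cite{FLR} found its distribution. For quadratic twists, homological stability allows the height to grow first, provided $q$ is large in terms of $n$ \cite{EL,LL}; see \cite{Ell} for a survey of this circle of ideas. The Gaussian laws for Selmer ranks in \cite{KLO} are of a different kind, since they concern the rank at a single prime.

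Erd\H{o}s--Kac theorems are known for other invariants of Frobenius, such as Fourier coefficients of modular forms \cite{MM} and point counts of elliptic curves \cite{Liu}, in general under a Riemann hypothesis. The closest precedent for our method is Kowalski's sieve for Frobenius \cite{Kow}, which applies to families of curves over finite fields. We know of no earlier result giving even the normal order of $\omega(\#\Sha(E))$ in a family of non-isotrivial elliptic curves.

In this paper we determine the distribution of $\omega(\#\Sha(E))$ in the large $q$ limit, for the family of all elliptic curves of a given height over $\F_q(t)$. The results are unconditional.

\subsection{Statement of results}

\subsubsection{Notation}
Fix integers $d\ge2$ and $r\ge1$, and fix $\varepsilon\in\{0,1\}$. Let $q$ be a sufficiently large power of an odd prime $p$. Implied constants may depend on $d$ and $r$, but not on $p$ or $q$.

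Let $W(\F_q)$ be the set of elliptic curves
\[
y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t),\qquad a_i\in\F_q[t],\quad \deg a_i\le id,
\]
whose discriminant is squarefree as a binary form of degree $12d$. These make up a proportion $1-O(1/q)$ of all such equations. Each isomorphism class occurs equally often in $W(\F_q)$, so it does not matter whether we count equations or isomorphism classes.

Write $E_r$ for the base change of $E$ to $\F_{q^r}(t)$. We normalize the height pairing by $\langle P,P\rangle=2d+2(P\cdot O)$, where $P\cdot O$ is the intersection number with the zero section. The regulator $\Reg(E_r)$ is then a positive integer.

If $E$ has root number $(-1)^\varepsilon$, the functional equation forces the analytic rank of $E_r$ to be at least
\[
\rho:=\begin{cases}0&\text{if }\varepsilon=0,\\ 1&\text{if $\varepsilon=1$ and $r$ is odd},\\ 2&\text{if $\varepsilon=1$ and $r$ is even}.\end{cases}
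\]
Let $\cE_{\varepsilon,r}\subset W(\F_q)$ be the set of curves of root number $(-1)^\varepsilon$ for which $E_r$ has analytic rank exactly $\rho$. Thus $\cE_{\varepsilon,1}$ is the set of curves of analytic rank $\varepsilon$. The set $\cE_{\varepsilon,r}$ has density tending to $1/2$ (Corollary~\ref{cor:exceptional}), and $\Sha(E_r)$ is finite for all its members (Lemma~\ref{lem:bsd}). We give it the uniform measure.

\begin{definition}
Let $\Phi$ be the standard normal distribution function and let $\kappa>0$. A function $X$ on $\cE_{\varepsilon,r}$ \emph{obeys the Erd\H{o}s--Kac law with parameter $\kappa$} if
\[
\sup_{u\in\mathbb R}\left|\operatorname{Prob}\left(\frac{X-\kappa\log\log q}{\sqrt{\kappa\log\log q}}\le u\right)-\Phi(u)\right|\ll\frac1{\sqrt{\log\log q}}.
\]
\end{definition}

For an integer-valued function no smaller order of error is possible.

\subsubsection{Main result}
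Let $\tau(r)$ be the number of divisors of $r$.

\begin{theorem}\label{thm:main}
Put $\kappa:=\tau(r)-\rho$, and let $E$ range over $\cE_{\varepsilon,r}$.
\begin{enumerate}
\item If $\kappa>0$, then $\omega(\#\Sha(E_r))$ obeys the Erd\H{o}s--Kac law with parameter $\kappa$.
\item For every real $z>0$, the average of $z^{\omega(\#\Sha(E_r))}$ is $\asymp_z(\log q)^{\kappa(z-1)}$.
\item If $r=1$ and $\varepsilon=1$, then $\omega(\Reg(E))$ obeys the Erd\H{o}s--Kac law with parameter $1$.
\end{enumerate}
\end{theorem}

For $r=1$ and $\varepsilon=0$ we have $\kappa=1$, and (1) is the expected normal law. For $r=1$ and $\varepsilon=1$ we have $\kappa=0$. Then (2) says that $\#\Sha(E)$ has few prime factors, and (3) says that the missing primes divide the height of the generator. Over a cubic constant extension the same curves have $\kappa=1$, although their rank is unchanged.

\subsubsection{The main difficulties}
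The $L$-function determines the product $\#\Sha\cdot\Reg$, but it does not say which factor a prime divides. That depends on the Jordan form of Frobenius modulo $\ell$, so we must work with the matrix and not just its characteristic polynomial.

The more serious point is the error term. For the integers, the optimal rate is due to R\'enyi and Tur\'an \cite{RT}, whose proof uses Dirichlet series. No such series is available for $\#\Sha$. We have only equidistribution to moduli up to a very small power of $q$. The classical method of Kubilius \cite{Kub} would discard the primes above $q^{1/\log\log\log q}$, and this loses an unbounded factor. We avoid the loss by replacing the large primes with independent variables one block at a time. The resulting Theorem~\ref{thm:general} makes no reference to elliptic curves.

\subsubsection{Further results}
The next theorem describes gaps among the prime factors.

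\begin{theorem}\label{thm:gaps}
There is $\delta=\delta(d)>0$ with the following property. Uniformly for $1\le y\le q^\delta$, the proportion of $E\in\cE_{0,1}$ such that no prime $\ell\ne p$ in $(y,q^\delta]$ divides $\#\Sha(E)$ is $\asymp\log(2y)/\log q$.
\end{theorem}

Since $\#\Sha(E)\ll q^{d-1}$, the case $y=1$ shows that for a proportion $\gg1/\log q$ of these curves, the prime-to-$p$ part of $\#\Sha(E)$ is a product of boundedly many primes. In the other direction, if $\eta>0$ is fixed and $q$ is large, then all but a proportion $O(\eta)$ of the groups $\Sha(E)$ have an element of prime order greater than $q^\eta$.

We can also describe the group structure. Delaunay's measure $\nu_{\varepsilon,\ell}$ is supported on the finite abelian $\ell$-groups $G$ that admit a nondegenerate alternating pairing. It is given by
\[
\nu_{\varepsilon,\ell}(G)=\frac{(\#G)^{1-\varepsilon}}{\#\Sp(G)}\prod_{i>\varepsilon}(1-\ell^{1-2i}).
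\]
Let $\Delta_\varepsilon(y)$ be the total variation distance between $\prod_{\ell\le y,\,\ell\ne p}\nu_{\varepsilon,\ell}$ and the distribution of $\bigoplus_{\ell\le y,\,\ell\ne p}\Sha(E)[\ell^\infty]$ for $E\in\cE_{\varepsilon,1}$. Put
\[
N:=12d-4,\qquad D:=q^{1/(24N^2)}.
\]

\begin{theorem}\label{thm:delaunay}
There is an absolute constant $C_0$ such that, for $1\le s\le\log D/\log2$,
\[
\Delta_0(D^{1/s})\le C_0\,2^{-(6d-2)^2}+O(e^{-s/4}),\qquad
\Delta_1(D)\le C_0\,2^{-(6d-2)^2}+O\big(e^{-\frac14\sqrt{\log D}}\big).
\]
\end{theorem}

For a fixed set of primes this comparison is the main theorem of \cite{FLR}, whose one-prime estimate we use.

\begin{remark}[What is not proved]
Theorem~\ref{thm:main} counts all prime factors, but Theorem~\ref{thm:delaunay} omits $p$ and the primes above $D$. Only boundedly many of these divide $\#\Sha(E)$. We do not show that they are usually absent in rank $1$, so we do not obtain Delaunay's prediction for the whole group. We also say nothing about the limit $d\to\infty$ with $q$ fixed.
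\end{remark}

\subsection{Overview of the proof}
To each $E$ one attaches an orthogonal matrix $g_E$ over $\prod_{\ell\ne p}\Z_\ell$. The prime $\ell$ divides $\#\Sha(E_r)$ exactly when the fixed space of $g_E^r$ modulo $\ell$ has dimension greater than $\rho$. Once the root number is fixed, the reductions of $g_E$ at different primes are nearly independent and uniform, as long as the product of the primes is at most $D^2$.

A twisted form of Burnside's lemma gives the probability of an extra fixed vector. Each pair $\{\zeta,\zeta^{-1}\}$ of $r$th roots of unity that is defined over $\F_\ell$ contributes about $1/\ell$. The exceptions are the eigenvalues $\pm1$ when $\varepsilon=1$. For these, the likeliest degeneration is that the forced eigenvector becomes isotropic, which makes $\ell$ divide the regulator. Averaging over $\ell$ gives $\kappa=\tau(r)-\rho$. The rest of the proof is a sieve argument.

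\subsection{Outline of the paper}
In \S\ref{sec:frob} we collect the facts about $g_E$ that we need. In \S\ref{sec:local} we compute the probabilities at one prime. In \S\ref{sec:general} we prove a general Erd\H{o}s--Kac theorem with optimal error term. In \S\ref{sec:proofs} we deduce the theorems above.

\section{Summary of Frobenius matrices}\label{sec:frob}

This section states the results that we take from \cite{FLR}. It then translates divisibility of $\#\Sha$ into linear algebra.

\subsection{Orthogonal groups}
Let $V$ be the even unimodular lattice of rank $N$ that is the sum of $2d-2$ hyperbolic planes and $d$ copies of the negative definite $E_8$ lattice. For each prime $\ell$, the Dickson invariant and the spinor norm give a surjection
\[
\Or(V\otimes\Z_\ell)\longrightarrow\Z/2\Z\times\Z_\ell^\times/(\Z_\ell^\times)^2 .
\]
The Dickson invariant is $0$ or $1$ according as the determinant is $1$ or $-1$. The spinor norm is normalized as in \cite[\S3.2]{FLR}. For $\ell\ne p$ let $H_\ell$ be the fiber over $(\varepsilon,q^{d-1})$, and let $\mu=\mu_\varepsilon$ be the Haar probability measure on the coset $\prod_{\ell\ne p}H_\ell$.

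Let $\Omega(V/\ell V)$ be the common kernel of the same invariants over $\F_\ell$. It has index $4$ in $\Or(V/\ell V)$ for odd $\ell$, and index $2$ for $\ell=2$. The reduction modulo $\ell$ of a $\mu$-random element is uniform on a coset of $\Omega(V/\ell V)$. Indeed, reduction is surjective on orthogonal groups, and for odd $\ell$ both invariants factor through it. For $\ell=2$, the elements $\operatorname{diag}(u,u^{-1})$ acting on a hyperbolic plane are trivial modulo $2$ and realize every spinor norm.

A \emph{condition modulo $n$} is a conjugation-invariant subset of $\Or(V/nV)$. We regard it as an event for $\mu$. Conditions to coprime moduli are independent.

\subsection{Monodromy and equidistribution}

\begin{theorem}[Feng--Landesman--Rains]\label{thm:flr}
To each $E\in W(\F_q)$ is attached a Frobenius class $g_E=(g_{E,\ell})$ in $\prod_{\ell\ne p}\Or(V\otimes\Z_\ell)$, with $g_{E_r}=g_E^r$, such that the following hold.
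\begin{enumerate}
\item For every $\ell\ne p$ we have $\det(1-g_{E,\ell}T)=L(E,T/q)$.
\item For $n$ prime to $p$ we have $\Sel_n(E)\simeq\ker(g_E-1\mid V/nV)$.
\item If $E$ has root number $(-1)^\varepsilon$, then $g_E\in\prod_{\ell\ne p}H_\ell$.
\item Let $n$ be even and prime to $p$, and let $C$ be a condition modulo $n$. The proportion of $E\in W(\F_q)$ for which $g_E$ satisfies $C$ is
\[
\tfrac12\mu_0(C)+\tfrac12\mu_1(C)+O\big((\#\Or(V/nV))^{3/2}q^{-1/2}\big),
\]
with an implied constant depending only on $d$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Lemmas 3.18 and 6.2]{FLR}. Part (3) is contained in \cite[Theorem 3.14, Proposition 3.17 and Corollary 4.3]{FLR}. Part (4) is the uniform Chebotarev theorem \cite[Proposition 3.9]{FLR}, applied to the monodromy group of \cite[Theorem 3.14]{FLR}. Its tameness hypothesis is supplied by \cite{Lan}; see the proof of \cite[Corollary 3.11]{FLR}.

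The next result is needed only for Theorem~\ref{thm:delaunay}.

\begin{theorem}[Feng--Landesman--Rains]\label{thm:flr2}
Let $g$ be Haar random in $H_\ell$, and let $G$ have distribution $\nu_{\varepsilon,\ell}$. The total variation distance between $\coker(g-1)$ and $\Z_\ell^\varepsilon\oplus G$ is $O(\ell^{-(6d-2)^2})$, with an absolute implied constant.
\end{theorem}

The proof of \cite[Theorem 6.4]{FLR} gives this bound for the reductions modulo $\ell^e$, uniformly in $e$, and one lets $e\to\infty$. The limiting measure is identified with $\nu_{\varepsilon,\ell}$ by \cite[Theorem 1.6]{BKLPR}.

From now on, $\PP$ denotes the uniform measure on the curves in $W(\F_q)$ of root number $(-1)^\varepsilon$. We use equidistribution with a relative error.

\begin{corollary}\label{cor:equi}
If $n\le D^2$ is prime to $p$ and $C$ is a condition modulo $n$, then
\[
\PP(g_E\text{ satisfies }C)=\mu(C)\big(1+O(q^{-1/4})\big).
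\]
\end{corollary}

\begin{proof}
The Dickson invariant is visible modulo $2$. So Theorem~\ref{thm:flr}(4), used modulo $2$ and modulo $2n$, shows that the left side is $\mu(C)+O(n^{3N^2/2}q^{-1/2})$. If $\mu(C)=0$, the left side vanishes by Theorem~\ref{thm:flr}(3). Otherwise $\mu(C)\ge n^{-N^2}$, and the relative error is $O(D^{5N^2}q^{-1/2})=O(q^{-1/4})$.
\end{proof}

\subsection{The relation with Tate--Shafarevich groups}
For $\ell\ne p$ we define two conditions on $g$ modulo $\ell$:
\begin{align*}
A_\ell&:\quad \ker(g^r-1\mid V/\ell V)\text{ has dimension greater than }\rho;\\
B_\ell&:\quad \text{the generalized $1$-eigenspace of $g^r$ on $V/\ell V$ has dimension greater than }\rho.
\end{align*}

\begin{lemma}\label{lem:bsd}
Let $E\in\cE_{\varepsilon,r}$. Then $\Sha(E_r)$ is finite, and $\#\Sha(E_r)\Reg(E_r)\le2^Nq^{r(d-1)}$. For $\ell\ne p$:
\begin{enumerate}
\item $\ell$ divides $\#\Sha(E_r)$ if and only if $g_E$ satisfies $A_\ell$;
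\item $\ell$ divides $\#\Sha(E_r)\Reg(E_r)$ if and only if $g_E$ satisfies $B_\ell$;
\item if $r=1$, then $\coker(g_{E,\ell}-1)\simeq\Z_\ell^\varepsilon\oplus\Sha(E)[\ell^\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $E_r$ has rank $\rho$. The rank is at most the analytic rank \cite{Tat}, so we may assume $\varepsilon=1$. Since $N$ is even and $\det g_E=-1$, both $1$ and $-1$ are eigenvalues of $g_E$ of odd multiplicity. Hence $E$ has analytic rank $1$. If $r$ is even, so does its constant quadratic twist, whose $L$-function is $L(E,-T)$. An elliptic curve of analytic rank $1$ over a global function field has rank $1$ \cite{Qiu}. This proves the claim.

By the theorems of Artin, Tate and Milne \cite{Tat,Mil} (see also \cite{Ulm}), $\Sha(E_r)$ is therefore finite and the Birch--Swinnerton-Dyer formula holds. All singular fibers have type $I_1$, so the Tamagawa numbers are $1$. There is no torsion, because $\langle P,P\rangle\ge2d$ for $P\ne O$. The formula thus reads
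\[
\#\Sha(E_r)\Reg(E_r)=q^{r(d-1)}\left.\frac{\det(1-g_{E,\ell}^rT)}{(1-T)^\rho}\right|_{T=1}.
\]
This gives (2). It also gives the upper bound, since the complex roots of $L(E,T/q)$ have absolute value $1$.

Finally, $\Sel_{\ell^e}(E_r)\simeq(\Z/\ell^e\Z)^\rho\oplus\Sha(E_r)[\ell^e]$ for every $e$. By Theorem~\ref{thm:flr}(2) and Smith normal form, this group is isomorphic to $\coker(g_{E,\ell}^r-1)\otimes\Z/\ell^e\Z$. Parts (1) and (3) follow.
\end{proof}

\section{The distribution modulo a prime}\label{sec:local}

In this section we estimate the probabilities of $A_\ell$ and $B_\ell$. Let $c(\ell)$ be the number of sets $\{\zeta,\zeta^{-1}\}\subset\overline\F_\ell$ with $\zeta^r=1$ and $\zeta+\zeta^{-1}\in\F_\ell$, where $\zeta=\pm1$ is excluded if $\varepsilon=1$.

\begin{theorem}\label{thm:local}
For all primes $\ell\ne p$ the following hold.
\begin{enumerate}
\item $\mu(A_\ell)=c(\ell)/\ell+O(\ell^{-2})$.
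\item $\mu(B_\ell)=O(1/\ell)$. If $r=1$ and $\varepsilon=1$, then $\mu(B_\ell)=1/\ell+O(\ell^{-2})$.
\item If $r=1$, then $\mu(A_\ell)\le\ell/(\ell^2-1)$ for $\varepsilon=0$, and $\mu(A_\ell)\le1/(\ell^3-\ell)$ for $\varepsilon=1$.
\end{enumerate}
\end{theorem}

We prove this at the end of the section. Throughout, $g$ is uniform on a coset of $\Omega(V/\ell V)$ of Dickson invariant $\varepsilon$, and $V/\ell V$ is an $\F_\ell[x^{\pm1}]$-module with $x$ acting as $g$.

\subsection{Counting submodules}
The following twisted Burnside lemma extends the orbit count of \cite[\S4]{FLR}, which is the case where $x$ acts trivially on $M$. Moments of a similar kind for symplectic groups appear in \cite{LT}.

\begin{lemma}\label{lem:burnside}
Let $M$ be a finite $\F_\ell[x^{\pm1}]$-module with an $x$-invariant quadratic form, which may be degenerate. The expected number of injective isometric module maps $M\to V/\ell V$ is at most $4$. It equals $1$ if $2\dim M+2\le N$.
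\end{lemma}

\begin{proof}
Let $I$ be the set of injective isometric linear maps $M\to V/\ell V$. We must count the $\iota\in I$ with $g\iota=\iota x$. By Witt's theorem $\Or(V/\ell V)$ acts transitively on $I$. Its normal subgroup $\Omega(V/\ell V)$ has index at most $4$, so $g\iota$ is uniform on a set of size at least $\#I/4$. This gives the upper bound.

Now suppose $2\dim M+2\le N$. It suffices to show that $I$ is nonempty and that $\Omega(V/\ell V)$ is transitive on it. If $Q_M$ is the form on $M$, then $M$ embeds in $M\oplus M^\vee$ with the hyperbolic form $Q_M(m)+\lambda(m)$. Since $V/\ell V$ contains a hyperbolic space of dimension $N-2$, the set $I$ is nonempty.

For $\iota\in I$, the space $\iota(M)^\perp$ contains a nondegenerate subspace of dimension at least $N-2\dim M\ge2$. Such a subspace represents every element of $\F_\ell^\times$. The reflections in its vectors fix $\iota$ and generate $\Or(V/\ell V)/\Omega(V/\ell V)$, which proves transitivity.
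\end{proof}

Let $v(M)$ be the number of $x$-invariant quadratic forms on $M$. Since $N\ge20$, summing over these forms gives
\begin{equation}\label{eq:sub}
\EE\,\#\{\text{submodules isomorphic to }M\}=\frac{v(M)}{\#\Aut M}\qquad\text{if }\dim M\le9 .
\end{equation}
For arbitrary $M$ the left side is at most $4$ times the right side.

We will also use that $\dim\ker(g-1)\equiv\varepsilon\pmod2$, because $N$ is even \cite[p.~160]{Tay}. For odd $\ell$ the same holds for $\ker(g+1)$, since $\det(-g)=\det g$.

\subsection{Proving Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We start with (3). Put $K=\dim\ker(g-1)$. There are $\ell$ quadratic forms on a line, so Lemma~\ref{lem:burnside} gives $\EE[\ell^K]=\ell+1$. If $\varepsilon=0$, then $K$ is even and $(\ell^2-1)\mu(A_\ell)\le\EE[\ell^K-1]=\ell$. If $\varepsilon=1$, then $K$ is odd and $(\ell^3-\ell)\mu(A_\ell)\le\EE[\ell^K-\ell]=1$.

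For (1) and (2) we may assume $\ell\nmid2r$. Let $f$ be a monic irreducible factor of $x^r-1$ over $\F_\ell$, and put $k_f=\F_\ell[x]/(f)$. Let $K_f$ be the $k_f$-dimension of $\ker f(g)$, and let $Z_j$ be the number of its $j$-dimensional $k_f$-subspaces. Invariant forms on $k_f^j$ are arbitrary if $f=x\pm1$. They correspond to Hermitian forms if $f$ is self-reciprocal of degree greater than $1$, and they vanish otherwise. In these three cases,
\[
v(k_f^j)=\ell^{j(j+1)/2},\qquad v(k_f^j)=(\#k_f)^{j^2/2},\qquad v(k_f^j)=1
\]
respectively.

Let $A(f)$ be the event $K_f>\varepsilon$ if $f=x\pm1$, and the event $K_f>0$ otherwise. Then $A_\ell=\bigcup_fA(f)$. We estimate each event using \eqref{eq:sub}.

\begin{enumerate}
\item[(a)] Suppose $f=x\pm1$ and $\varepsilon=0$. Then $K_f$ is even. If $K_f\ge4$, every plane lies in a $4$-dimensional subspace, so $0\le Z_2-\one_{A(f)}\ll\ell^4Z_4$. Here $\EE Z_2=\ell^3/\#\GL_2(\F_\ell)$ and $\EE Z_4\ll\ell^{-6}$. Thus $\mu(A(f))=1/\ell+O(\ell^{-2})$.
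\item[(b)] Suppose $f=x\pm1$ and $\varepsilon=1$. Then $K_f$ is odd, so $\mu(A(f))\le\EE Z_3\ll\ell^{-3}$.
\item[(c)] Suppose $f$ is linear and different from $x\pm1$, or is quadratic and self-reciprocal. Then $0\le Z_1-\one_{A(f)}\le(\#k_f+1)Z_2$. We have $\EE Z_1=1/(\ell-1)$ in the first case and $\EE Z_1=\ell/(\ell^2-1)$ in the second. In both, $\EE Z_2\ll\ell^{-4}$. Thus $\mu(A(f))=1/\ell+O(\ell^{-2})$.
\item[(d)] In all other cases, either $f$ is self-reciprocal of degree at least $4$, or it is not self-reciprocal and has degree at least $2$. Then $\mu(A(f))\le\EE Z_1\ll\ell^{-2}$.
\end{enumerate}

Since $g$ and $g^{-1}$ are similar, reciprocal polynomials define the same event. Up to reciprocals, there are exactly $c(\ell)$ polynomials in cases (a) and (c). Let $f$ and $f'$ be two of them that are neither equal nor reciprocal. If both events occur, then $V/\ell V$ contains $M\oplus M'$, where $M=k_f^2$ in case (a), $M=k_f$ in case (c), and $M'$ is defined likewise. Every invariant form on $M\oplus M'$ is an orthogonal sum, and every automorphism preserves the summands. So \eqref{eq:sub} gives $\mu(A(f)\cap A(f'))\ll\ell^{-2}$. Inclusion--exclusion proves (1).

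For (2), suppose that $B_\ell$ holds and $A_\ell$ does not. Then $\varepsilon=1$, and $\ker(g^r-1)$ is a sum of $\rho$ lines of the form $\ker(g\mp1)$. One of these lines lies in a larger generalized eigenspace. It is therefore contained in $\im(g\mp1)=\ker(g\mp1)^\perp$, so it is isotropic. By Lemma~\ref{lem:burnside}, the expected number of isotropic lines in $\ker(g\mp1)$ is $1/(\ell-1)$. Hence $\mu(B_\ell)\le\mu(A_\ell)+2/(\ell-1)$.

Finally, let $r=1$ and $\varepsilon=1$, and let $Y$ be the number of isotropic lines in $\ker(g-1)$. When $K=1$ we have $Y=\one_{B_\ell}$. When $K\ge3$, the number $Y$ is at most the number of flags in $\ker(g-1)$ consisting of an isotropic line inside a $3$-dimensional subspace. There are $\ell^5$ quadratic forms on $\F_\ell^3$ vanishing on a given line, and the stabilizer of that line in $\GL_3(\F_\ell)$ has order $\asymp\ell^7$. So the expected number of flags is $O(\ell^{-2})$. Together with (3), this gives $\mu(B_\ell)=\EE Y+O(\ell^{-2})=1/\ell+O(\ell^{-2})$.
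\end{proof}

\begin{corollary}\label{cor:exceptional}
We have $\PP(E\notin\cE_{\varepsilon,r})\ll1/D$.
\end{corollary}

\begin{proof}
If $E_r$ has analytic rank greater than $\rho$, then $g_E$ satisfies $B_\ell$ for every $\ell\ne p$. Apply Corollary~\ref{cor:equi} and Theorem~\ref{thm:local}(2) to a prime $\ell\ne p$ in $[D,D^2]$.
\end{proof}

\section{A general Erd\H{o}s--Kac theorem}\label{sec:general}

In this section we study any random integer whose divisibility by primes is nearly independent for moduli up to a small power of its size. We state the result in \S\ref{ssec:setup} and establish the sieve estimates in \S\ref{ssec:sieve}. Its two parts are proved in \S\ref{ssec:moments} and \S\ref{ssec:clt}.

\subsection{The setting}\label{ssec:setup}
Fix $B\ge1$ and $\kappa\ge0$. In this section $D$ is any sufficiently large real number, $L:=\log\log D$, and implied constants may depend on $B$ and $\kappa$.

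Let $\cP$ be a set containing all but at most $B$ primes. Suppose we are given a probability measure $\PP$, events $A_\ell$ and numbers $\alpha_\ell\ge0$ for $\ell\in\cP$, an event $\cE$, and a random positive integer $M$ defined on $\cE$. For a product $n$ of distinct primes in $\cP$, put $A_n=\bigcap_{\ell\mid n}A_\ell$ and $\alpha_n=\prod_{\ell\mid n}\alpha_\ell$. Sums and products over $\ell$ range over $\cP$. We assume:

\begin{enumerate}
\item[(H1)] $\alpha_\ell\le\min(2/3,B/\ell)$, and $\big|\sum_{\ell\le y}\alpha_\ell-\kappa\log\log y\big|\le B$ for $y\ge3$.
\item[(H2)] $|\PP(A_n)-\alpha_n|\le B\alpha_nD^{-4}$ for $n\le D^2$.
\item[(H3)] $\PP(\cE)\ge1-B/D$. On $\cE$ we have $M\le D^B$, and a prime $\ell\in\cP$ divides $M$ exactly when $A_\ell$ occurs.
\end{enumerate}

\begin{theorem}\label{thm:general}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item For every $z>0$ we have $\EE[z^{\omega(M)}\mid\cE]\asymp_z(\log D)^{\kappa(z-1)}$.
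\item If $\kappa>0$, then uniformly in $u\in\mathbb R$,
\[
\PP\big(\omega(M)\le\kappa L+u\sqrt{\kappa L}\ \big|\ \cE\big)=\Phi(u)+O(L^{-1/2}).
\]
\end{enumerate}
\end{theorem}

We compare $\PP$ with the model $\mu$ in which the $A_\ell$ are independent and have probabilities $\alpha_\ell$. Expectations without a subscript refer to $\PP$. For $s\ge1$, let $m_s$ be the product of the primes $\ell\le D^{1/s}$ for which $A_\ell$ occurs, and put $\omega_s=\omega(m_s)$. By (H3),
\begin{equation}\label{eq:trunc}
0\le\omega(M)-\omega_s\le B(s+1)\qquad\text{on }\cE .
\end{equation}

\subsection{Sieve estimates}\label{ssec:sieve}

\begin{lemma}\label{lem:sieve}
There is an integer $s_0\ge2$, depending only on $B$, with the following property. Let $s\ge s_0$, and let $\cQ\subset\cP$ consist of primes at most $D^{1/s}$. Let $C$ be an event, and suppose that $|\PP(C\cap A_n)-\gamma\alpha_n|\le B\gamma\alpha_nD^{-4}$ for all products $n\le D$ of distinct primes in $\cQ$. Then
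\[
\PP(C\text{ occurs and no }A_\ell\text{ with }\ell\in\cQ\text{ occurs})=\gamma\prod_{\ell\in\cQ}(1-\alpha_\ell)\cdot\big(1+O(e^{-s}+D^{-2})\big).
\]
\end{lemma}

\begin{proof}
By (H1) the sieve has dimension at most $B$. The fundamental lemma of the sieve \cite[Lemma 6.8]{FI} gives weights $\lambda_n^\pm\in[-1,1]$, supported on products $n\le D$ of distinct primes in $\cQ$. They satisfy
\[
\sum_{n\mid m}\lambda_n^-\le\one_{m=1}\le\sum_{n\mid m}\lambda_n^+
\quad\text{for }m\ \Big|\prod_{\ell\in\cQ}\ell,
\qquad
\sum_n\lambda_n^\pm\alpha_n=(1+O(e^{-s}))\prod_{\ell\in\cQ}(1-\alpha_\ell).
\]
The probability in question lies between the two sums $\sum_n\lambda_n^\pm\PP(C\cap A_n)$. Replacing $\PP(C\cap A_n)$ by $\gamma\alpha_n$ costs $O(\gamma D^{-3})$. This is acceptable because the product is $\gg(\log D)^{-B}$.
\end{proof}

Take $C=A_a$, and let $\cQ$ consist of the primes of $\cP$ up to $D^{1/s}$ that do not divide $a$. We obtain
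\begin{equation}\label{eq:point}
\PP(m_s=a)=\mu(m_s=a)\big(1+O(e^{-s}+D^{-2})\big)\qquad(a\le D,\ s\ge s_0).
\end{equation}
The next two lemmas control larger values of $m_s$, first in the model and then for $\PP$. The first is Rankin's trick, stated as a change of measure.

\begin{lemma}\label{lem:rankin}
Fix $T\ge1$. For each $i\ge1$ there is a measure $\tilde\mu_i$ under which the events $A_\ell$, for $\ell\le D^{1/i}$, are independent with probabilities $\beta_\ell$, such that
\[
\alpha_\ell\le\beta_\ell\ll_T\alpha_\ell,\qquad\sum_{\ell\le D^{1/i}}(\beta_\ell-\alpha_\ell)\ll_T1,
\]
and $\mu(m_i=a)\ll_Te^{-Ti}\tilde\mu_i(m_i=a)$ for all $a>\sqrt D$.
\end{lemma}

\begin{proof}
Put $\eta=2Ti/\log D$ and $\beta_\ell=\alpha_\ell\ell^\eta/(1-\alpha_\ell+\alpha_\ell\ell^\eta)$. For $\ell\le D^{1/i}$ we have $\ell^\eta\le e^{2T}$. Therefore
\[
\sum_{\ell\le D^{1/i}}\alpha_\ell(\ell^\eta-1)\ll_T\eta\sum_{\ell\le D^{1/i}}\frac{\log\ell}{\ell}\ll_T1 .
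\]
Since $\alpha_\ell\le\beta_\ell\le\alpha_\ell\ell^\eta$, this gives the claims about $\beta_\ell$. It also shows that $\EE_\mu[m_i^\eta]\ll_T1$. To finish, note that $\mu(m_i=a)=a^{-\eta}\,\EE_\mu[m_i^\eta]\,\tilde\mu_i(m_i=a)$, and that $a^{-\eta}\le e^{-Ti}$ for $a>\sqrt D$.
\end{proof}

The second uses a decomposition due to Erd\H{o}s \cite{Erd}; see also \cite{Wol}.

\begin{lemma}\label{lem:tail}
For every integer $s\ge s_0$ and every function $F\colon\Z\to\mathbb R_{\ge0}$,
\[
\EE\big[\one_\cE\one_{m_s>D}F(\omega_s)\big]\ll\sum_{i\ge s}\ \sum_{0\le h\le2Bi}\EE_\mu\big[\one_{m_i>\sqrt D}\,F(\omega_i+h)\big].
\]
\end{lemma}

\begin{proof}
Suppose that $\cE$ occurs and $m_s>D$. List the prime factors of $m_s$ in increasing order. Let $a$ be the product of the longest initial segment whose product is at most $D$. The next prime lies in $(D^{1/(i+1)},D^{1/i}]$ for a unique integer $i\ge s$.

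Then $\sqrt D<a\le D$, and all prime factors of $a$ are at most $D^{1/i}$. The prime factors of $m_s/a$ exceed $D^{1/(i+1)}$ and divide $M$. Hence $\omega_s=\omega(a)+h$ with $0\le h\le B(i+1)\le2Bi$.

A given pair $(i,a)$ arises only if $A_a$ occurs and no $A_\ell$ occurs with $\ell\nmid a$ and $\ell\le D^{1/(i+1)}$. By Lemma~\ref{lem:sieve}, this has probability
\[
\ll\alpha_a\prod_{\ell\le D^{1/(i+1)},\ \ell\nmid a}(1-\alpha_\ell)\ll\mu(m_i=a).
\]
The last step holds because the sum of $\alpha_\ell$ over $D^{1/(i+1)}<\ell\le D^{1/i}$ is bounded. Summing over $i$, $a$ and $h$ proves the lemma.
\end{proof}

\subsection{Exponential moments}\label{ssec:moments}
The argument for part (1) is of the type used by Wolke \cite{Wol}.

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Constants may depend on $z$. Put $R=(\log D)^{\kappa(z-1)}$. We have
\[
\EE_\mu[z^{\omega_i}]=\prod_{\ell\le D^{1/i}}(1+(z-1)\alpha_\ell).
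\]
By (H1) this is $\asymp_iR$ for fixed $i$, and it is $\ll i^{O(1)}R$ uniformly in $i$. Lemma~\ref{lem:rankin} gives
\begin{equation}\label{eq:weighted}
\EE_\mu\big[\one_{m_i>\sqrt D}\,z^{\omega_i}\big]\ll_Te^{-Ti}\,\EE_{\tilde\mu_i}[z^{\omega_i}]\ll_Te^{-Ti}\,\EE_\mu[z^{\omega_i}].
\end{equation}

Fix an integer $s\ge s_0$ that is large in terms of $z$. By \eqref{eq:trunc} it suffices to show that $\EE[\one_\cE z^{\omega_s}]\asymp R$. By \eqref{eq:point} and \eqref{eq:weighted},
\[
\EE[\one_{m_s\le D}\,z^{\omega_s}]\asymp\EE_\mu[z^{\omega_s}]\asymp R.
\]
Since $z^{\omega(a)}\ll\sqrt a$, the complement of $\cE$ contributes $O(D^{-1/2})$ to the left side, which is negligible. For the remaining range, Lemma~\ref{lem:tail} and \eqref{eq:weighted} give
\[
\EE[\one_\cE\one_{m_s>D}\,z^{\omega_s}]\ll_TR\sum_{i\ge s}i^{O(1)}\max(1,z)^{2Bi}e^{-Ti}.
\]
The series converges if $T$ is large enough.
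\end{proof}

\subsection{The normal law}\label{ssec:clt}
We use the Berry--Esseen theorem for a sum of independent Bernoulli variables of total variance $\sigma^2$. It says that the distribution function is within $O(1/\sigma)$ of the normal one with the same mean and variance. In particular, each value is taken with probability $O(1/\sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Take $T=2$ in Lemma~\ref{lem:rankin}. If $1\le i\le i'\le\sqrt{\log D}$, then $\omega_{i'}$ has variance $\kappa(L-\log i')+O(1)\gg L$ under both $\mu$ and $\tilde\mu_i$. So for every $k$,
\begin{equation}\label{eq:anti}
\mu(\omega_{i'}=k)+\tilde\mu_i(\omega_{i'}=k)\ll L^{-1/2}.
\end{equation}
It follows that, for all $i\ge1$ and all $k$,
\begin{equation}\label{eq:antitail}
\mu(\omega_i=k,\ m_i>\sqrt D)\ll e^{-i}L^{-1/2}.
\end{equation}
For $i\le\sqrt{\log D}$ this combines Lemma~\ref{lem:rankin} with \eqref{eq:anti}. For larger $i$ the bound $e^{-2i}$ from Lemma~\ref{lem:rankin} is already enough.

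\emph{Step 1: the blocks.} Put $s_j=2^js_0$, and let $J$ be the least index with $s_J\ge\log L$. Write $S_j=\omega_{s_j}$ and $X_j=S_j-S_{j+1}$. Thus $X_j$ counts the events $A_\ell$ with $D^{1/(2s_j)}<\ell\le D^{1/s_j}$. Under both $\mu$ and $\tilde\mu_{s_j}$, it is independent of $S_{j+1}$ and has bounded mean.

Fix $w\in\mathbb R$, and define functions on $\Z$ by
\[
\varphi_0(k)=\one_{k\le w},\qquad\varphi_{j+1}(k)=\EE_\mu[\varphi_j(k+X_j)],\qquad\theta_j=\varphi_j-\varphi_{j+1}.
\]
Each $\varphi_j$ is nonincreasing with values in $[0,1]$. Consequently $\theta_j\ge0$, and for integers $x\ge0$,
\begin{equation}\label{eq:variation}
\sum_k\big(\varphi_j(k)-\varphi_j(k+x)\big)\le x,\qquad\sum_k\theta_j(k)\le\EE_\mu X_j\ll1 .
\end{equation}
For $0\le j<J$ put $U_j=\varphi_j(S_j)-\varphi_{j+1}(S_{j+1})$. This is a function of $m_{s_j}$. It satisfies $|U_j|\le1$, $\EE_\mu U_j=0$, and
\begin{equation}\label{eq:U}
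|U_j|\le\varphi_j(S_{j+1})-\varphi_j(S_{j+1}+X_j)+\theta_j(S_{j+1}).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|\EE U_j|\ll s_j^2e^{-s_j}L^{-1/2}+D^{-1}.
\end{equation}

\emph{Step 2: the range $m_{s_j}\le D$.} Condition on $X_j$ in \eqref{eq:U}, and apply \eqref{eq:anti} and \eqref{eq:variation}. This shows that $|U_j|$ has mean $O(L^{-1/2})$ under both $\mu$ and $\tilde\mu_{s_j}$. By Lemma~\ref{lem:rankin},
\[
\big|\EE_\mu[\one_{m_{s_j}\le D}U_j]\big|=\big|\EE_\mu[\one_{m_{s_j}>D}U_j]\big|\ll e^{-s_j}L^{-1/2}.
\]
The error in \eqref{eq:point} is relative, so we conclude that
\[
\big|\EE[\one_{m_{s_j}\le D}U_j]\big|\ll(e^{-s_j}+D^{-2})L^{-1/2}.
\]

\emph{Step 3: the range $m_{s_j}>D$.} The complement of $\cE$ contributes $O(1/D)$. On $\cE$, hypothesis (H3) gives $X_j\le b_j:=\lceil2Bs_j\rceil$. By \eqref{eq:U} we then have $|U_j|\le F_j(S_j)$, where
\[
F_j(k)=\varphi_j(k-b_j)-\varphi_j(k)+\sum_{x=0}^{b_j}\theta_j(k-x).
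\]
By \eqref{eq:variation}, $\sum_kF_j(k)\ll s_j$. Lemma~\ref{lem:tail} and \eqref{eq:antitail} now give
\[
\EE\big[\one_\cE\one_{m_{s_j}>D}|U_j|\big]\ll\sum_{i\ge s_j}i\,e^{-i}L^{-1/2}s_j\ll s_j^2e^{-s_j}L^{-1/2}.
\]
This proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} The series $\sum_js_j^2e^{-s_j}$ converges, and $J\ll L$. Summing \eqref{eq:claim} over $j<J$ therefore gives
\[
\PP(S_0\le w)=\EE[\varphi_J(S_J)]+O(L^{-1/2}).
\]
By \eqref{eq:point} and Lemma~\ref{lem:rankin}, the distributions of $m_{s_J}$ under $\PP$ and $\mu$ are at total variation distance $O(e^{-s_J}+D^{-2})=O(1/L)$. Also $\EE_\mu[\varphi_J(S_J)]=\mu(S_0\le w)$. Hence, uniformly in $w$,
\[
\PP(S_0\le w)=\mu(S_0\le w)+O(L^{-1/2}).
\]

Under $\mu$, the variable $S_0$ is a sum of independent Bernoulli variables with mean and variance $\kappa L+O(1)$. So Berry--Esseen gives the asserted estimate for $S_0$. By \eqref{eq:trunc}, $\omega(M)$ differs from $S_0$ by a bounded amount on $\cE$. A bounded shift of $w$ changes the normal approximation by $O(L^{-1/2})$, and conditioning on $\cE$ changes probabilities by $O(1/D)$. The result follows.
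\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We return to elliptic curves, with $D=q^{1/(24N^2)}$. In \S\ref{ssec:main} we verify the hypotheses of Theorem~\ref{thm:general}. In \S\ref{ssec:rest} we deduce the other two theorems from Lemma~\ref{lem:sieve}.

\subsection{The Erd\H{o}s--Kac laws}\label{ssec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cE=\cE_{\varepsilon,r}$ and $M=\#\Sha(E_r)$. Use the events $A_\ell$ of \S\ref{sec:frob}, with $\alpha_\ell=\mu(A_\ell)$. Let $\cP$ consist of the primes other than $p$ that exceed a constant, chosen so that $\mu(B_\ell)\le2/3$ on $\cP$. This is possible by Theorem~\ref{thm:local}(2).

Let $k\ge3$ divide $r$, and let $\ell\nmid2r$. The primitive $k$th roots of unity contribute $\phi(k)/2$ to $c(\ell)$ if $\ell\equiv\pm1\pmod k$, and nothing otherwise. By Mertens' theorem for arithmetic progressions, they contribute $\log\log y+O(1)$ to $\sum_{\ell\le y}c(\ell)/\ell$. Each divisor $k\le2$ of $r$ contributes the same amount if $\varepsilon=0$. If $\varepsilon=1$, there are $\rho$ such divisors and they contribute nothing. By Theorem~\ref{thm:local}(1),
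\[
\sum_{\ell\in\cP,\ \ell\le y}\alpha_\ell=(\tau(r)-\rho)\log\log y+O(1).
\]

So (H1) holds with $\kappa=\tau(r)-\rho$ and some $B$ depending only on $d$ and $r$. Corollary~\ref{cor:equi} gives (H2). Lemma~\ref{lem:bsd} and Corollary~\ref{cor:exceptional} give (H3). Since $\log D\asymp\log q$ and $L=\log\log q+O(1)$, Theorem~\ref{thm:general} gives parts (1) and (2).

For part (3), let $r=1$ and $\varepsilon=1$. Put $M^+=\#\Sha(E)\Reg(E)$, and let $M^-$ be the product of the primes that divide $\Reg(E)$ but not $\#\Sha(E)$. Then
\[
\omega(M^-)\le\omega(\Reg(E))\le\omega(M^+).
\]
By Lemma~\ref{lem:bsd}, divisibility of $M^+$ by $\ell$ is the event $B_\ell$, and divisibility of $M^-$ by $\ell$ is the event $B_\ell\setminus A_\ell$. Both have $\mu$-probability $1/\ell+O(\ell^{-2})$, by Theorem~\ref{thm:local}. So Theorem~\ref{thm:general} applies to both integers with $\kappa=1$. The distribution function of $\omega(\Reg(E))$ lies between theirs, which proves (3).
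\end{proof}

\subsection{Remaining results}\label{ssec:rest}
In this subsection $r=1$. By Theorem~\ref{thm:local}(3), we may take $\cP$ to be the set of all primes other than $p$.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Choose a constant $s\ge s_0$ for which the relative error in Lemma~\ref{lem:sieve} is at most $1/2$, and define $\delta$ by $q^\delta=D^{1/s}$. Apply that lemma with $C$ the whole space and with $\cQ$ the set of primes $\ell\ne p$ in $(y,q^\delta]$. Since $\alpha_\ell=1/\ell+O(\ell^{-2})$ and $\alpha_\ell\le2/3$, we have
\[
\prod_{\ell\in\cQ}(1-\alpha_\ell)\asymp\frac{\log(2y)}{\log q}.
\]
Restricting to $\cE_{0,1}$ changes the probability by $O(1/D)$, which is negligible. Lemma~\ref{lem:bsd}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delaunay}]
We first prove the bound
\begin{equation}\label{eq:tv}
\Delta_\varepsilon(y)\le C_0\,2^{-(6d-2)^2}+O(e^{-s/4}),\qquad y=D^{1/s}\ge2,
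\end{equation}
for both values of $\varepsilon$. We may assume $s\ge s_0$. Let $\nu$ be the product of the $\nu_{\varepsilon,\ell}$ over the primes $\ell\le y$ other than $p$. For $G=\bigoplus G_\ell$ in the support of $\nu$, let $C_G$ be the event that $\coker(g_\ell-1)\simeq\Z_\ell^\varepsilon\oplus G_\ell$ for all these primes.

Every element of $H_\ell$ has cokernel $\coker(g_\ell-1)$ of rank at least $\varepsilon$. So when $G_\ell=0$, the condition at $\ell$ says that $A_\ell$ fails. When $G_\ell$ has exponent $\ell^e>1$, it is a condition modulo $\ell^{e+1}$. In that case $\ell^{e+1}\le\ell^{2e}\le\#G_\ell$, because $G_\ell$ carries a nondegenerate alternating pairing. Together, the conditions at the primes dividing $\#G$ have modulus at most $\#G$. Corollary~\ref{cor:equi} and Lemma~\ref{lem:sieve} therefore give
\begin{equation}\label{eq:group}
\PP(C_G)=\mu(C_G)\big(1+O(e^{-s}+D^{-2})\big)\qquad\text{if }\#G\le D.
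\end{equation}

We next bound $\nu(\#G>D)$. The sum of $1/\#\Sp(G_\ell)$ over the groups of order $\ell^{2k}$ is $\ell^{-3k}\prod_{j=1}^k(1-\ell^{-2j})^{-1}$ \cite{Del}. Hence
\begin{equation}\label{eq:order}
\nu_{\varepsilon,\ell}(\#G_\ell=\ell^{2k})\ll\ell^{-(1+2\varepsilon)k}.
\end{equation}
Put $\eta=1/(4\log y)$, so that $\ell^{2\eta}\le e^{1/2}<2$ for $\ell\le y$. Then
\[
\EE_\nu[(\#G_\ell)^\eta]-1\ll\sum_{k\ge1}\ell^{-k}e^{k/2}\,k\eta\log\ell\ll\frac{\eta\log\ell}{\ell}.
\]
Multiplying over $\ell\le y$ gives $\EE_\nu[(\#G)^\eta]\ll1$. By Markov's inequality, $\nu(\#G>D)\ll D^{-\eta}=e^{-s/4}$.

By Lemma~\ref{lem:bsd}(3), Corollary~\ref{cor:exceptional} and \eqref{eq:group},
\[
\Delta_\varepsilon(y)\le\sum_G\max\big(\nu(G)-\mu(C_G),0\big)+\nu(\#G>D)+O(e^{-s}+D^{-1}).
\]
The sum is the total variation distance between two product measures. By Theorem~\ref{thm:flr2} it is $\ll\sum_\ell\ell^{-(6d-2)^2}\ll2^{-(6d-2)^2}$, with absolute constants. Also $D^{-1}\le e^{-s/4}$, since $y\ge2$. This proves \eqref{eq:tv}, and with it the assertion for $\varepsilon=0$.

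For $\varepsilon=1$, take $s=\sqrt{\log D}$, so that $y=e^s$. By Corollary~\ref{cor:equi} and Theorem~\ref{thm:local}(3), the probability that some prime $\ell\ne p$ in $(y,D]$ divides $\#\Sha(E)$ is $\ll\sum_{\ell>y}\ell^{-3}\ll e^{-2s}$. By \eqref{eq:order}, the same bound holds for Delaunay's measure. Thus $\Delta_1(D)\le\Delta_1(y)+O(e^{-2s})$, and the assertion follows from \eqref{eq:tv}.
\end{proof}

\end{document}
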